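\documentclass[10pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\ee}{\mathsf e}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Almost global existence]{Almost global existence for a two-dimensional strongly dispersive Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textit{Abstract.} Saut and Xu proved that curl-free solutions of the two-dimensional Boussinesq system with $a=c=1$, $b=d=0$ stay bounded for times of order $\epsilon^{-2/3}$. We obtain the time $\exp(c\epsilon^{-1/6})$ for Sobolev data of any size whose Fourier transform has a suitable radial majorant, for instance data in $W^{1,1}$. An explosive resonance shows that this is optimal in that class, up to the power of $\epsilon$ in the exponential. For data that are only in $H^s\cap L^1$ we reach $\epsilon^{-s-1/2}$, up to logarithms. After randomization, every sufficiently regular Sobolev datum almost surely has an exponentially long lifespan.

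\tableofcontents

\section{Introduction}
\subsection{The general setting}

The (abcd) systems of \cite{BCS,BCL},
\[
\left\{\begin{aligned}
&\p_t\zeta+\nabla\cdot\vv+\epsilon\nabla\cdot(\zeta\vv)+\epsilon(a\nabla\cdot\Delta\vv-b\Delta\p_t\zeta)=0,\\
&\p_t\vv+\nabla\zeta+\tfrac\epsilon2\nabla|\vv|^2+\epsilon(c\nabla\Delta\zeta-d\Delta\p_t\vv)=0,
\end{aligned}\right.
\]
govern the elevation $\zeta$ and the horizontal velocity $\vv$ of long water waves. The parameter $\epsilon\ll1$ measures both nonlinearity and dispersion. To compare these models with the water wave equations \cite{AL,BCL}, one needs uniform bounds for times of order $1/\epsilon$. Such bounds were proved in \cite{Bu,MSZ,SWX,SX} for most of the family, but not for $b=d=0$, $a=c>0$.

We study this case in dimension two, normalized as
\begin{equation}\label{B}
\left\{\begin{aligned}
&\p_t\zeta+(1+\epsilon\Delta)\nabla\cdot\vv+\epsilon\nabla\cdot(\zeta\vv)=0,\\
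&\p_t\vv+(1+\epsilon\Delta)\nabla\zeta+\tfrac\epsilon2\nabla|\vv|^2=0,
\end{aligned}\right.
\qquad U=(\zeta,\vv),\quad U|_{t=0}=U_0=(\zeta_0,\vv_0).
\end{equation}
\emph{All data and solutions in this paper are real and satisfy $\operatorname{curl}\vv=0$.} The dispersion relation $|\xi|-\epsilon|\xi|^3$ changes sign, which produces many three-wave resonances.

Linares, Pilod and Saut \cite{LPS} solved \eqref{B} in $H^s$, $s>3/2$, for times of order $\epsilon^{-1/2}$. The closest work to ours is that of Saut and Xu \cite{SX2}; see \cite{SX1} for dimension one. They use good unknowns and normal forms to reach the time $\epsilon^{-2/3}$ when $U_0\in H^s$, $s\geq5$, and $\widehat{U_0}(0)=0$, and they leave the scale $1/\epsilon$ open. We know of no better published bound for \eqref{B}. For related models, including fully symmetric variants of the (abcd) systems, improved existence times have recently been obtained in \cite{PSST,ST,Imp}.

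\subsection{The main results}

Our first result involves the translation invariant quantity
\[
M(U_0)=\Big(\int_0^\infty\esssup_{|\xi|=r}|\widehat{U_0}(\xi)|^2\,dr\Big)^{1/2}.
\]

\begin{theorem}\label{main}
Let $s\geq0$. There are $c_0,c_1>0$, depending only on $s$, with the following property. If $U_0\in H^s(\R^2)$ and $0<\epsilon M(U_0)^4\leq c_0$, and if
\[
T_\epsilon=\sqrt\epsilon\,\exp\Big(c_1\big(\epsilon M(U_0)^4\big)^{-1/6}\Big),
\]
then \eqref{B} has a solution $U\in C([-T_\epsilon,T_\epsilon];H^s)$ such that
\begin{equation}\label{bound}
\sup_{|t|\leq T_\epsilon}\|U(t)\|_{H^s}\leq2\|U_0\|_{H^s}.
\end{equation}
If $s>4$, the solution is unique in $C([-T_\epsilon,T_\epsilon];H^s)$.
\end{theorem}

\begin{remark}
The condition $M(U_0)<\infty$ is mild. One has
\[
M(U_0)^2\lesssim\|U_0\|_{L^1}\|\nabla U_0\|_{L^1}\qquad\text{and}\qquad M(U_0)^2\lesssim\|U_0\|_{L^2}\||x|U_0\|_{L^2}.
\]
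The first bound follows from $|\widehat{U_0}|\leq\min(\|U_0\|_{L^1},|\xi|^{-1}\|\nabla U_0\|_{L^1})$. The second follows from the Sobolev inequality on circles and $\int|f|^2|\xi|^{-1}d\xi\leq2\|f\|_2\|\nabla f\|_2$. For radial data, that is $\zeta_0$ radial and $\vv_0$ the gradient of a radial function, $M(U_0)$ is a multiple of $\|U_0\|_{\dot H^{-1/2}}$.
\end{remark}

The hypothesis $\widehat{U_0}(0)=0$ of \cite{SX2} has no meaning for a general element of $H^s$. Its usual reading is that $U_0$ is integrable with mean zero. With this reading, the next result improves the theorem of \cite{SX2} under weaker hypotheses. For $s=5$ it replaces the exponent $2/3$ by any exponent below $11/2$.

\begin{theorem}\label{L1}
Let $s\geq5/2$, $U_0\in H^s$ and $\widehat{U_0}\in L^\infty$, for instance $U_0\in H^s\cap L^1$. There are $c,\epsilon_0>0$, depending only on $s$ and on a bound for $\|U_0\|_{H^s}+\|\widehat{U_0}\|_{L^\infty}$, such that for $\epsilon\leq\epsilon_0$ the conclusions of Theorem \ref{main} hold with
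\[
T_\epsilon=c\,\epsilon^{-s-\frac12}|\log\epsilon|^{-6s-5}.
\]
\end{theorem}

For typical data, Sobolev regularity alone gives an exponential time. The map
\begin{equation}\label{u}
U=(\zeta,\vv)\mapsto u=\zeta-i|D|^{-1}\nabla\cdot\vv,\qquad\text{with inverse}\quad \zeta=\operatorname{Re}u,\quad\vv=\nabla|D|^{-1}\operatorname{Im}u,
\end{equation}
is an isometry from the real curl-free elements of $H^s$ onto $H^s(\R^2;\mathbb C)$. Fix $\psi\in C_c^\infty(\R^2)$ such that the translates $\psi_n=\psi(\cdot-n)$, $n\in\mathbb Z^2$, sum to $1$. Let $g_n(\omega)$ be independent symmetric random signs. Following \cite{Mu}, let $U_0^\omega$ be the datum corresponding to $u_0^\omega=\sum_ng_n\psi_nu_0$.

\begin{theorem}\label{random}
Let $s\geq4$ and let $U_0\in H^s$ be arbitrary. There is $c=c(s,\psi,\|U_0\|_{H^4})>0$ such that, almost surely, the conclusions of Theorem \ref{main} hold for $U_0^\omega$ and all $\epsilon\leq\epsilon_0(\omega)$, with $T_\epsilon=\exp(c\epsilon^{-1/8})$.
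\end{theorem}

One may ask whether Theorem \ref{main} holds with $T_\epsilon=\infty$. It does not, even for radial data.

\begin{theorem}\label{sharp}
Let $s>4$. For every sufficiently small $\epsilon$ there are a radial datum $U_0\in C_c^\infty$ with $\|U_0\|_{H^s}+M(U_0)\leq1$ and a time
\[
0<t_\epsilon\leq\exp\big(C_s\,\epsilon^{-8(s+1)}\big)
\]
such that the solution of \eqref{B} belongs to $C([0,t_\epsilon];H^s)$ and $\|U(t_\epsilon)\|_{L^2}\geq\epsilon^{-1/2}$.
\end{theorem}

\begin{remark}
Let $T_\epsilon^*$ be the supremum of the times for which \eqref{bound} holds on the whole ball $\|U_0\|_{H^s}+M(U_0)\leq1$. Theorems \ref{main} and \ref{sharp} show that $\log\log T_\epsilon^*$ is comparable to $\log(1/\epsilon)$. We do not determine the optimal power of $\epsilon$ in the exponential, and we do not prove blow-up. We also make no claim about deterministic data that are only in $H^s$, or about global existence for a fixed localized datum.
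\end{remark}

\subsection{Main ideas of the proof}

After rescaling to $\epsilon=1$, the unknown $w=|D|^{-1/2}u$ solves a quadratic equation with symbol $O(\sqrt{r_0r_1r_2})$, where $r_0,r_1,r_2$ are the sides of the triangle formed by the interacting frequencies. The radial majorant of $\widehat w(0)$ has size $\epsilon^{1/4}M(U_0)$ in $L^2$. We take $r_0,r_1,r_2$ as integration variables. If one factor has a radial majorant, the angular integration is harmless, and the symbol and the Jacobian combine into a single kernel: the \emph{circumradius} of the triangle.

This kernel is singular on flat triangles, but it fails to be square integrable only by a logarithm. Moreover, the group velocities are sufficiently separated on nearly flat resonant triangles. It follows that the Duhamel term on $[-T,T]$ costs only $(\log T)^{3/2}$, and a contraction argument gives Theorem \ref{main}. Without a radial majorant the cost is $T^{1/2}\log T$. Theorems \ref{L1} and \ref{random} follow by splitting the data and using both bounds.

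The logarithm reflects a real instability. An incoming circular wave of wave number $\sqrt{2/5}$ resonates with its second harmonic, and both grow. Its mass increases at a rate inversely proportional to its distance from the origin. This leads to Theorem \ref{sharp}.

Several tools are borrowed. The function spaces are Besov versions of those of Bourgain \cite{Bo}, and we estimate convolutions in the manner of Tao \cite{Ta}. Triangle coordinates are standard in wave turbulence \cite{ZLF}. The regularity $\dot H^{-1/2}$ is suggested by the theory of KP-II \cite{HHK}. Gains from angular regularity appear in \cite{St,GLNW}, and our logarithm is related to that of Keel, Smith and Sogge \cite{KSS}. For explosive resonances and resonant geometric optics, see \cite{Cr,JMR}.

\section{Preliminary}
\subsection{Definitions and notations}

We write $A\lesssim B$ for $A\leq CB$, and $A\sim B$ for $A\lesssim B\lesssim A$. We put $\jp\xi=(1+|\xi|^2)^{1/2}$, $f^+=f$ and $f^-=\bar f$. The Fourier transforms in $x$ and in $(t,x)$ are $\widehat f(\xi)$ and $\widetilde f(\tau,\xi)$, and $\|\cdot\|_2$ is the $L^2$ norm in all variables. Set
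\[
\Lambda(r)=r-r^3,\qquad\Lambda(\xi)=\Lambda(|\xi|),\qquad\Lambda=\Lambda(D).
\]
For a function $F$ of $\xi$ or of $(\tau,\xi)$, its radial majorant is $F^*(\tau,\xi)=\esssup_{|\xi'|=|\xi|}|F(\tau,\xi')|$. We write $\|f\|_*=\|(\widehat f\,)^*\|_2$.

\subsection{Function spaces}

Let $T\geq3$ and $\ell=\log T$. Implicit constants never depend on $T$. For $L\in\{2^k/T:k\geq0\}$ let $Q_L$ be the Fourier multiplier with symbol $1_L$, the indicator of $\{L\leq T^{-1}+|\tau+\Lambda(\xi)|<2L\}$. We call $|\tau+\Lambda(\xi)|$ the modulation. Define
\[
\|f\|_X=\sum_LL^{1/2}\|1_L\widetilde f\|_2,\qquad\|F\|_Y=\sum_LL^{-1/2}\|1_L\widetilde F\|_2.
\]
The norms $X_*$ and $Y_*$ are obtained by replacing the Fourier transforms by their radial majorants. By the Cauchy--Schwarz inequality, every $f\in X$ is a superposition of free waves:
\begin{equation}\label{sup}
f(t)=\int e^{it\sigma}e^{-it\Lambda}f_\sigma\,d\sigma,\qquad\int\|f_\sigma\|_2\,d\sigma\lesssim\|f\|_X.
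\end{equation}
In particular $X\subset C_b(\R;L^2)$. We also have
\begin{equation}\label{easy}
\|f\|_2\lesssim T^{1/2}\|f\|_X,\qquad\|F\|_Y\lesssim T^{1/2}\|F\|_2.
\end{equation}
Fix $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and put
\[
\mathcal Sf_0=\chi(t/T)e^{-it\Lambda}f_0,\qquad\cI F=\chi(t/T)\int_0^te^{-i(t-t')\Lambda}F(t')\,dt'.
\]

\begin{lemma}\label{linear}
We have $\|\mathcal Sf_0\|_X\lesssim\|f_0\|_2$ and $\|\cI F\|_X\lesssim\|F\|_Y$. Likewise $\|\mathcal Sf_0\|_{X_*}\lesssim\|f_0\|_*$ and $\|\cI F\|_{X_*}\lesssim\|F\|_{Y_*}$.
\end{lemma}

\begin{proof}
Use $\sigma=\tau+\Lambda(\xi)$ as a variable and let $k(\sigma)=T\jp{T\sigma}^{-3}$. Then $|\widetilde{\mathcal Sf_0}|\lesssim k(\sigma)|\widehat{f_0}|$, which gives the bounds for $\mathcal S$. For fixed $\xi$, the operator $\cI$ has a kernel of size
\[
\frac{T|\widehat\chi(T(\sigma-\sigma'))-\widehat\chi(T\sigma)|}{|\sigma'|}\lesssim\frac{k(\sigma-\sigma')+k(\sigma)}{T^{-1}+|\sigma'|}.
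\]
The first term is acceptable because translation by $\sigma_0$ has norm $O(\jp{T\sigma_0})$ on $X$. The second is acceptable by the Cauchy--Schwarz inequality on each dyadic range of $\sigma'$. The bound on the kernel does not depend on $\xi$, so it also applies to radial majorants.
\end{proof}

\subsection{Analysis of the phases}

Let $0<r_0\leq r_1\leq r_2$ be the sides of a triangle. Its flatness is measured by $\ee=r_0+r_1-r_2\in(0,r_0]$. By Heron's formula, its circumradius is
\begin{equation}\label{rho}
\rho=\frac{r_0r_1r_2}{4\,\mathrm{Area}}\sim r_2\sqrt{r_0/\ee}.
\end{equation}
Given signs $\iota_0,\iota_1,\iota_2\in\{\pm1\}$, define
\[
\Phi=\iota_0\Lambda(r_0)+\iota_1\Lambda(r_1)-\iota_2\Lambda(r_2),\qquad v_j=\iota_j\Lambda'(r_j)=\iota_j(1-3r_j^2).
\]
In this section $(i,j,l)$ denotes a permutation of $(0,1,2)$. On a line where $r_l$ and $\ee$ are fixed, $\Phi$ is a polynomial in $r_i$ of degree at most three, with derivative $\pm(v_i-v_j)$. Hence, on such a line,
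\begin{equation}\label{line}
\int_{|\Phi-\sigma|\leq L}|v_i-v_j|\,dr_i\lesssim L\qquad(\sigma\in\R,\ L>0).
\end{equation}

\begin{lemma}\label{phase}
There is $c>0$ such that every triangle with $r_2\leq10$ lies in one of the regions
\begin{align*}
\Omega_1&:\quad|v_l||v_i-v_j|\geq cr_0r_2^2\ \text{ for some }l,\\
\Omega_2&:\quad\ee\geq cr_0,\ \text{ and }|v_l|\geq c\text{ for some }l,\\
\Omega_3&:\quad|\Phi|\geq c.
\end{align*}
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $c\to0$, fixed signs, and $r_j\to\bar r_j$. Along it $\Phi\to0$. Let $r_*=1/\sqrt3$ be the zero of $\Lambda'$, and note that $\Lambda(2r_*)=-\Lambda(r_*)\neq0$.

If all $v_l$ tended to $0$, then $\Phi$ would tend to an odd multiple of $\Lambda(r_*)$. So some $v_l$ has a nonzero limit, and therefore $\ee/r_0\to0$. In particular $r_2-r_1\sim r_0$.

\emph{Case $\bar r_0=0$.} Here $|v_0|\to1$ and $\bar r_1=\bar r_2$. If $\iota_1=\iota_2$, then $|v_1-v_2|=3(r_2^2-r_1^2)\gtrsim r_0r_2^2$, so the triangles eventually lie in $\Omega_1$. If $\iota_1=-\iota_2$, then staying outside $\Omega_1$ forces $\bar r_1=\bar r_2=r_*$, and $|\Phi|\to2\Lambda(r_*)$. Both are contradictions.

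\emph{Case $\bar r_0>0$.} Here $\bar r_2=\bar r_0+\bar r_1$, and the three products $v_l(v_i-v_j)$ vanish in the limit. So either two of the limiting velocities vanish, or all three are equal. In the first case $\bar r=(r_*,r_*,2r_*)$, and $\Phi$ tends to an odd multiple of $\Lambda(r_*)$. In the second case $\iota_0=\iota_1=-\iota_2$, because $\bar r_2>\bar r_0,\bar r_1$. Then $\bar r=(r,r,2r)$ with $1-3r^2=12r^2-1$. Thus $r^2=2/15$ and $|\Phi|\to4r-10r^3=8r/3$. Again both are contradictions.
\end{proof}

We include the condition $r_2\leq10$ in the definitions of $\Omega_1,\Omega_2,\Omega_3$. The remaining triangles form the regions
\[
\Omega_4:\ r_2>10,\ \ee\leq r_0/2,\qquad\qquad\Omega_5:\ r_2>10,\ \ee>r_0/2.
\]
On both, $|v_1|\sim|v_2|\sim r_1^2\sim r_2^2$. On $\Omega_4$ we have $r_2\geq\frac32r_0$, so that also $|v_0-v_2|\sim r_2^2$.

\subsection{Convolution estimates with a radial majorant}

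Let $F_0,F_1,F_2\geq0$ be functions on $\R\times\R^2$ with $\|F_j\|_2\leq1$. Assume that $F_j$ is supported in $\{|\tau\pm\Lambda(\xi)|\leq2L_j\}$, where $L_j\geq1/T$ and the three signs are arbitrary. Put $\Pi=(L_0L_1L_2)^{1/2}$ and
\[
\cT_\beta=\int_{\sum\tau_j=0,\ \sum\xi_j=0}\frac{(|\xi_0||\xi_1||\xi_2|)^{1/2}}{\jp{\min_j|\xi_j|}^{\beta}}\prod_{j=0}^2F_j(\tau_j,\xi_j).
\]

\begin{lemma}\label{tri}
\textup{(i)} If $\|F_j^*\|_2\leq1$ for at least one $j$, then $\cT_0\lesssim\ell^{1/2}\Pi$. If in addition $L_{\max}\geq T^4$, then $\cT_0\lesssim\ell^{1/2}L_{\max}^{-1/40}\Pi$.

\textup{(ii)} In general, $\cT_3\lesssim T^{1/2}\Pi$.
\end{lemma}

\begin{proof}
By symmetry we may restrict to $r_0\leq r_1\leq r_2$, where $r_j=|\xi_j|$. With the signs $\iota_j$ determined by the supports, we have $|\Phi|\leq6L_{\max}$. Hence $\Omega_3$ contributes only if $L_{\max}\gtrsim1$. We split $\Omega_1$ and $\Omega_2$ according to the index $l$ in their definitions. The Cauchy--Schwarz inequality gives the crude bound
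\begin{equation}\label{crude}
\cT_0\big|_{\{r_2\leq N\}}\lesssim N^{3/2}(N^2L_{\min})^{1/2}\leq N^{5/2}T^{1/2}L_{\max}^{-1/2}\Pi.
\end{equation}

\textbf{Step 1. Triangle coordinates.} For fixed $\xi_l$, each of the two orientations of the triangle gives
\begin{equation}\label{jac}
d\xi_i=\frac{r_ir_j}{2\,\mathrm{Area}}\,dr_i\,dr_j=\frac{2\rho}{r_l}\,dr_i\,dr_j.
\end{equation}
Once the sides and the orientation are fixed, only a rotation angle remains. In case (i), apply H\"older's inequality in this angle with exponents $\infty,2,2$. Let $G_j(\tau,r)$ be $r^{1/2}$ times the corresponding angular norm of $F_j$. Then $\|G_j\|_{L^2(d\tau dr)}\lesssim1$, and the contribution of a region $\Omega$ to $\cT_0$ is at most a constant times
\[
J(\Omega)=\int_\Omega\int_{\sum\tau_j=0}\rho\,G_0G_1G_2\,d\tau_0\,d\tau_1\,dr_0\,dr_1\,dr_2.
\]

Choose $l$ and let $\varpi=|v_l|+T^{-1}\ee^{-1/2}1_{\ee\leq1}$. For fixed $r_i,r_j$ and any $\sigma$,
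\[
\int_{|\Lambda(r_l)-\sigma|\leq2L_l}\varpi\,dr_l\lesssim L_l+T^{-1}\lesssim L_l.
\]
Apply the Cauchy--Schwarz inequality to the factors $\varpi^{1/2}G_iG_j$ and $\rho\varpi^{-1/2}G_l$, on the support of the integrand. In the second factor, $\tau_i$ ranges over a set of measure $O(\min(L_i,L_j))$. With $L=4\max(L_i,L_j)$ we obtain
\begin{equation}\label{CS}
J(\Omega)^2\lesssim\Pi^2K(\Omega),\qquad K(\Omega)=\frac1L\sup_{r_l,\sigma}\iint_{\Omega,\ |\Phi-\sigma|\leq L}\frac{\rho^2}{\varpi}\,dr_i\,dr_j.
\end{equation}

\textbf{Step 2. The regions $\Omega_1,\Omega_4,\Omega_5$.} On $\Omega_1$, \eqref{rho} gives
\[
\rho^2/\varpi\lesssim|v_i-v_j|\,\ee^{-1}\min(1,T\ee^{1/2}).
\]
In the variables $(r_i,\ee)$, \eqref{line} yields
\[
K(\Omega_1)\lesssim\int_0^{10}\min(1,T\ee^{1/2})\frac{d\ee}{\ee}\lesssim\ell.
\]
On $\Omega_4$ and $\Omega_5$ take $l=1$. On $\Omega_4$ we have $\rho^2/\varpi\lesssim|v_0-v_2|(r_1\ee)^{-1}\min(1,Tr_1^2\ee^{1/2})$ and $\ee\leq r_1$. So the integral in \eqref{CS} is $O(Lr_1^{-1}\log(Tr_1))$. On $\Omega_5$ we have $\rho^2/\varpi\lesssim1$. Integrating first in $r_2$ and then in $r_0\leq r_1$ gives $O(L/r_1)$. Therefore
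\begin{equation}\label{high}
J(\{r_2>N\})\lesssim\ell^{1/2}N^{-1/4}\Pi\qquad(N\geq10).
\end{equation}

\textbf{Step 3. The regions $\Omega_2,\Omega_3$.} On $\Omega_3$ choose $l$ so that $L_l=L_{\max}\gtrsim1$. Where $\ee\leq T^{-4}$ we have $\rho^2/\varpi\lesssim T\ee^{-1/2}$, so this part has $K\lesssim(TL)^{-1}\leq1$. On the rest $\Omega$ of either region,
\[
\int_{\Omega,\ |\Lambda(r_l)-\sigma|\leq2L_l}\rho^2\,dr_l\lesssim\ell L_l.
\]
Indeed, $\rho\lesssim1$ and $|v_l|\geq c$ on $\Omega_2$, while $\rho^2\lesssim1/\ee$ on $\Omega_3$. Put $H_j(\tau)=\int_0^{10}G_j(\tau,r)\,dr$. The Cauchy--Schwarz inequality in $r_l$, and then in $\tau_l$, gives
\[
J(\Omega)\lesssim(\ell L_l)^{1/2}\|H_i*H_j\|_2\lesssim(\ell L_l)^{1/2}\|\widehat{H_i}\|_{L^4(\R)}\|\widehat{H_j}\|_{L^4(\R)}.
\]
Since $\Lambda'$ and $\Lambda''$ have no common zero, van der Corput's lemma gives $|\int_0^{10}e^{it\Lambda(r)}dr|\lesssim|t|^{-1/2}$. By duality and the Hardy--Littlewood--Sobolev inequality,
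\[
\Big\|\int_0^{10}e^{it\Lambda(r)}g(r)\,dr\Big\|_{L^4_t}\lesssim\|g\|_2.
\]
Integrating this bound over the values $|\tau\pm\Lambda(r)|\leq2L_j$ gives $\|\widehat{H_j}\|_{L^4}\lesssim L_j^{1/2}$. Thus $J(\Omega)\lesssim\ell^{1/2}\Pi$, and the first assertion of (i) is proved. The second follows from \eqref{crude} and \eqref{high} with $N=10L_{\max}^{1/10}$.

\textbf{Step 4. Proof of (ii).} On $\Omega_3$ use \eqref{crude}. On any other region $\Omega$, the Cauchy--Schwarz inequality and \eqref{jac} give, for any choice of $l$,
\[
\big(\cT_3|_\Omega\big)^2\lesssim\min(L_i,L_j)\sup_{r_l,\sigma}\iint_{\Omega,\ |\Phi-\sigma|\leq L}\jp{r_0}^{-6}\rho\,r_ir_j\,dr_i\,dr_j.
\]
The integrand is bounded by a constant times
\begin{itemize}
\item $(r_0\ee)^{-1/2}|v_1-v_2|$ on $\Omega_1$ if $l=0$, where $\ee\leq r_0$ and $r_0$ is fixed;
\item $\ee^{-1/2}|v_i-v_j|$ on $\Omega_1$ if $l\neq0$;
\item $|v_i|$ on $\Omega_2$, where we now relabel the indices so that $|v_i|\geq c$;
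\item $\jp\ee^{-4}\ee^{-1/2}|v_0-v_2|$ on $\Omega_4$, and $\jp{r_0}^{-5}|v_2|$ on $\Omega_5$, with $l=1$.
\end{itemize}
In each case the integral is $O(L)$, by \eqref{line} or by integrating first in $r_i$, respectively $r_2$. Hence $\cT_3|_\Omega\lesssim(L_iL_j)^{1/2}\leq T^{1/2}\Pi$.
\end{proof}

\section{Diagonalization of system \eqref{B}}
\subsection{The scalar equation}

Let $\delta=\sqrt\epsilon$. If $U$ solves \eqref{B}, then $\epsilon U(\delta t,\delta x)$ solves the same system with $\epsilon=1$. The function $u$ attached to this rescaled solution by \eqref{u} satisfies
\[
\p_tu+i\Lambda u=-\nabla\cdot(\zeta\vv)-\tfrac i2|D||\vv|^2,\qquad\widehat\zeta=\frac12\sum_\pm\widehat{u^\pm},\qquad\widehat\vv=\frac{\xi}{2|\xi|}\sum_\pm\pm\widehat{u^\pm}.
\]
So $w=|D|^{-1/2}u$ solves
\begin{equation}\label{w}
\p_tw+i\Lambda w=\cN(w,w),
\end{equation}
where $\cN$ is symmetric, bilinear over $\R$, and commutes with rotations. Moreover $|\widetilde{\cN(f,g)}|\lesssim\widetilde{\cN^\sharp(f,g)}$, where
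\[
\widetilde{\cN^\sharp(f,g)}(\tau,\xi)=\sum_{\mu,\nu\in\{+,-\}}\int(|\xi||\eta||\xi-\eta|)^{1/2}|\widetilde{f^\mu}(\tau',\eta)||\widetilde{g^\nu}(\tau-\tau',\xi-\eta)|\,d\tau'd\eta.
\]
Let $u_0$ correspond to the original datum $U_0$. Then the datum for \eqref{w} is given by
\begin{equation}\label{data}
\widehat{w_0}(\xi)=|\xi|^{-1/2}\widehat{u_0}(\xi/\delta),\qquad\text{so that}\quad\|w_0\|_*\lesssim\delta^{1/2}M(U_0).
\end{equation}
The Sobolev norm of the original solution is recovered from
\begin{equation}\label{norm}
\|m(D)w(t)\|_2=\delta\|U(\delta t)\|_{H^s},\qquad m(\xi)=|\xi|^{1/2}\jp{\xi/\delta}^s.
\end{equation}

\subsection{Main proposition for equation \eqref{w}}

\begin{lemma}\label{bil}
The following estimates hold:
\begin{align}
\|\cN^\sharp(f,g)\|_Y&\lesssim\ell^{3/2}\|f\|_{X_*}\|g\|_X,\label{b1}\\
\|\cN^\sharp(f,g)\|_{Y_*}&\lesssim\ell^{3/2}\|f\|_{X_*}\|g\|_{X_*},\label{b2}\\
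\|\cN^\sharp(f,g)\|_Y&\lesssim\ell\,T^{1/2}\|\jp D^3f\|_X\|g\|_X.\label{b3}
\end{align}
\end{lemma}

\begin{proof}
The norms are sums over $L$, so we may assume $f=Q_{L_0}f$ and $g=Q_{L_1}g$. By duality, Lemma \ref{tri}(i) bounds each term $L_2^{-1/2}\|Q_{L_2}\cN^\sharp(f,g)\|_2$ by $C\ell^{1/2}\|f\|_{X_*}\|g\|_X$. There are $O(\ell)$ terms with $L_2<T^4$, and the others carry the summable factor $L_2^{-1/40}$. This proves \eqref{b1}. For \eqref{b2}, replace $\widetilde f$ and $\widetilde g$ by their radial majorants. The Fourier transform of $\cN^\sharp(f,g)$ increases and becomes radial, so \eqref{b1} applies.

For \eqref{b3}, Lemma \ref{tri}(ii) controls the $O(\ell)$ terms with $L_2\leq1$. For the others it suffices to show that $\|\cN^\sharp(f,g)\|_2\lesssim T^{1/2}\|\jp D^3f\|_X\|g\|_X$. By the Cauchy--Schwarz inequality, this reduces to
\[
\int_{|\Lambda(\eta)\pm\Lambda(\xi-\eta)-\sigma|\leq L}\frac{|\xi||\eta||\xi-\eta|}{\jp\eta^6}\,d\eta\lesssim TL\qquad(L\geq1/T).
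\]
The region $|\xi|\leq10\jp\eta$ contributes $O(\int\jp\eta^{-3}d\eta)=O(1)$. On the complementary disc the integrand is $O(|\xi|^2\jp\eta^{-5})$, and the derivative of the phase in the direction of $\xi$ has size $|\xi|^2$. Integrating first in that direction gives $O(L)$.
\end{proof}

\begin{proposition}\label{prop}
Let $s\geq0$. There is $c_s>0$ with the following property. Suppose that $m(D)w_0\in L^2$ and that one of the following holds:
\begin{itemize}
\item[(a)] $\ell^{3/2}\|w_0\|_*\leq c_s$;
\item[(b)] $w_0=w_0'+w_0''$ and $\ell^{3/2}\|\jp D^3w_0'\|_*+\ell\,T^{1/2}\|\jp D^3w_0''\|_2\leq c_s$.
\end{itemize}
Then \eqref{w} has a solution with $w(0)=w_0$, $m(D)w\in C([-T,T];L^2)$ and $\|m(D)w(t)\|_2\leq2\|m(D)w_0\|_2$.
\end{proposition}

\begin{proof}
In case (a) let $\|f\|_Z=\ell^{3/2}\|f\|_{X_*}$. In case (b) let
\[
\|f\|_Z=\inf_{f=f'+f''}\big(\ell^{3/2}\|\jp D^3f'\|_{X_*}+\ell\,T^{1/2}\|\jp D^3f''\|_X\big).
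\]
In both cases $\|\mathcal Sw_0\|_Z\lesssim c_s$, and Lemmas \ref{linear} and \ref{bil} give
\[
\|\cI\cN(f,g)\|_Z\lesssim\|f\|_Z\|g\|_Z.
\]
To see this in case (b), use $\jp\xi\lesssim\jp\eta\jp{\xi-\eta}$. The pair $(f',g')$ goes to the first component by \eqref{b2}. The mixed pairs go to the second by \eqref{b1}, and $(f'',g'')$ goes to the second by \eqref{b3}.

Next, $m(\xi)\leq2^{s+1/2}(m(\eta)+m(\xi-\eta))$, uniformly in $\delta$. So \eqref{b1} and \eqref{b3} give
\[
\|m(D)\cI\cN(f,f)\|_X\leq C_s\|f\|_Z\|m(D)f\|_X.
\]
If $c_s$ is small, the Picard iterates for $w=\mathcal Sw_0+\cI\cN(w,w)$ therefore converge in $Z$, and they satisfy $\|m(D)w\|_X\lesssim\|m(D)w_0\|_2$. By Fatou's lemma so does their limit. Finally, for $|t|\leq T$ and $c_s$ small,
\[
\|m(D)(w(t)-e^{-it\Lambda}w_0)\|_2\leq C_s'c_s\|m(D)w_0\|_2\leq\|m(D)w_0\|_2.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{L1} and \ref{random}}

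\subsection{Existence and uniform bounds}

By \eqref{norm}, Proposition \ref{prop} provides a solution satisfying \eqref{bound} with $T_\epsilon=\delta T$. It remains to choose $T$.

\emph{Theorem \ref{main}.} By \eqref{data}, condition (a) holds with $\ell=c_1(\epsilon M(U_0)^4)^{-1/6}$ if $c_1$ is small. We then choose $c_0$ so that $T\geq3$.

\emph{Theorem \ref{L1}.} Here constants may depend on the two norms of $U_0$ in the statement. Let $w_0'=1_{|D|\leq k}w_0$ with $k=c'\ell^{-3}\leq1$. By \eqref{data} and $s\geq5/2$,
\[
\|\jp D^3w_0'\|_*\lesssim k^{1/2},\qquad\|\jp D^3(w_0-w_0')\|_2\lesssim\delta^{s+1}k^{-s-1/2}.
\]
Fix $c'$ small. Then (b) holds as soon as $T^{1/2}\ell^{3s+5/2}\delta^{s+1}$ is small. This allows $T=c\,\epsilon^{-s-1}|\log\epsilon|^{-6s-5}$.

\emph{Theorem \ref{random}.} The localization property $\sum_n\|\psi_nf\|_{H^s}^2\sim\|f\|_{H^s}^2$ shows that $u_0^\omega\in H^s$ for every $\omega$. It also gives
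\[
G(\xi)^2:=\sum_n|\widehat{\psi_nu_0}(\xi)|^2\lesssim\jp\xi^{-8}\sum_n\|\psi_nu_0\|_{W^{4,1}}^2\lesssim\jp\xi^{-8}\|U_0\|_{H^4}^2.
\]
For an integer $\lambda\geq1$ let $E_\lambda=\{\xi:|\widehat{u_0^\omega}(\xi)|>\lambda G(\xi)\}$. Hoeffding's inequality gives $\mathbb P(\xi\in E_\lambda)\leq4e^{-\lambda^2/4}$, and $\mathbb E|\widehat{u_0^\omega}(\xi)|^4\lesssim G(\xi)^4$. Hence
\[
I_\lambda:=\int_{E_\lambda}|\xi|^{-1}\jp\xi^6|\widehat{u_0^\omega}|^2d\xi\qquad\text{satisfies}\qquad\mathbb EI_\lambda\lesssim e^{-\lambda^2/8}\|U_0\|_{H^4}^2.
\]
Almost surely, $\sum_\lambda e^{\lambda^2/10}I_\lambda$ converges, so $I_\lambda\leq e^{-\lambda^2/10}$ for all large $\lambda$.

Take $\lambda=\lceil\sqrt{20\ell}\,\rceil$. Let $\widehat{w_0''}$ be the restriction of $\widehat{w_0}$ to $\delta E_\lambda$, and let $w_0'=w_0-w_0''$. For large $\ell$, \eqref{data} gives
\[
\|\jp D^3w_0'\|_*\lesssim(\delta\ell)^{1/2}\|U_0\|_{H^4},\qquad\|\jp D^3w_0''\|_2\lesssim I_\lambda^{1/2}\leq T^{-1}.
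\]
So (b) holds with $\ell=2c\epsilon^{-1/8}$, if $c$ and then $\epsilon$ are small. For small $\epsilon$ we also have $\delta T\geq\exp(c\epsilon^{-1/8})$.

\subsection{Uniqueness}

Let $s>4$. Consider two solutions in $C_tH^s$ of the rescaled system. Let $\dot U=(\dot\zeta,\dot\vv)$ be their difference and $(\zeta,\vv)$ their average. Then $\p_t\dot\zeta=-\nabla\cdot\mathcal B$ and $\p_t\dot\vv=-\nabla\mathcal A$, where
\[
\mathcal A=(1+\Delta)\dot\zeta+\vv\cdot\dot\vv,\qquad\mathcal B=(1+\Delta)\dot\vv+\zeta\dot\vv+\dot\zeta\vv.
\]
The quantity $H=\int(\dot\zeta\mathcal A+\dot\vv\cdot\mathcal B)\,dx$ satisfies
\[
H'=\int\big(\p_t\zeta\,|\dot\vv|^2+2\dot\zeta\,\p_t\vv\cdot\dot\vv\big)dx=O(\|\dot U\|_2^2),
\]
because $\p_t(\zeta,\vv)\in H^{s-3}\subset L^\infty$. Also $|\frac d{dt}\|\dot U\|_2^2|\lesssim\|\dot U\|_{H^1}^2$, and $C\|\dot U\|_2^2-H\sim\|\dot U\|_{H^1}^2$ for large $C$. By Gronwall's lemma, $\dot U(0)=0$ implies $\dot U=0$. This completes the proof of the three theorems.\qed

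\section{Proof of Theorem \ref{sharp}}

We work with $\epsilon=1$ until the last step. Fix an integer $n\geq s$. For small $\alpha>0$ put
\begin{equation}\label{par}
R=\exp(C_0\alpha^{-4}),\qquad h=\exp(-\log^4R),
\end{equation}
where $C_0$ is a large absolute constant. Constants below may depend on $n$ but not on $\alpha$. Any fixed power of $R$ is $h^{-o(1)}$ as $\alpha\to0$. We construct a solution whose norm grows from $O(\alpha)$ to $1$ before the time $5R/h$.

\subsection{An approximate solution}

Let $r=|x|$, $\zeta=r^{-1/2}(p+q)$ and $\vv=r^{-1/2}(p-q)\,x/r$, where $p$ and $q$ depend on $(t,r)$. A direct computation turns \eqref{B} into
\begin{equation}\label{pq}
\begin{aligned}
(\p_t+\p_r+\p_r^3)p-\tfrac1{2r}(1+\p_r^2)q+\tfrac14r^{-1/2}\p_r(3p^2-2pq-q^2)&=\cdots,\\
(\p_t-\p_r-\p_r^3)q+\tfrac1{2r}(1+\p_r^2)p+\tfrac14r^{-1/2}\p_r(p^2+2pq-3q^2)&=\cdots.
\end{aligned}
\end{equation}
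For $r\geq1$, the dots stand for linear differential expressions with coefficients $O(r^{-2})$ and quadratic terms with coefficients $O(r^{-3/2})$.

Let $\kappa=\sqrt{2/5}$ and $\phi=\kappa r-\Lambda(\kappa)t$. The two constant coefficient operators in \eqref{pq} multiply $e^{ik\phi}$ by
\begin{equation}\label{harm}
\tfrac{2i\kappa}5k(1-k^2)\qquad\text{and}\qquad\tfrac{2i\kappa}5k(k^2-4),
\end{equation}
respectively. We introduce the slow variables
\[
\tau=ht,\qquad z=hr,\qquad y=z-d(\tau),\qquad\text{where }d(\tau)=R-\tau/5,
\]
and take as leading terms $p=h^{1/2}A(\tau,y)\cos\phi$ and $q=h^{1/2}B(\tau,y)\sin2\phi$. At order $h^{3/2}$, the first harmonic of the first equation and the second harmonic of the second equation vanish if
\begin{equation}\label{AB}
\p_\tau A=\tfrac\kappa4z^{-1/2}AB,\qquad(\p_\tau+4\p_y)B=\tfrac\kappa4z^{-1/2}A^2.
\end{equation}
We take $A(0)=\alpha A_0$ and $B(0)=0$, where $0\leq A_0\in C_c^\infty((0,1))$ is fixed and $\|A_0\|_2=1$. Put $\mathcal M(\tau)=\int A^2dy$.

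\begin{lemma}\label{env}
There is $\tau_*$ with $d(\tau_*)\geq1$ such that \eqref{AB} has a smooth nonnegative solution on $[0,\tau_*]$ and $\mathcal M(\tau_*)=1$. The function $A$ is nondecreasing in $\tau$ and supported in $0\leq y\leq1$. The function $B$ is supported in $0\leq y\leq1+4\tau$ and satisfies $B\lesssim z^{-1/2}$. Every derivative of $A$ and $B$ of order $k\geq0$ is $O(R^{C_k})$.
\end{lemma}

\begin{proof}
The system is semilinear hyperbolic, so a smooth solution persists as long as it is bounded and $d(\tau)\geq1$. Integration along characteristics gives
\begin{equation}\label{Bint}
B(\tau,y)=\frac\kappa{16}\int_{y-4\tau}^y(z^{-1/2}A^2)\Big(\tau-\frac{y-y'}4,y'\Big)dy'.
\end{equation}
The signs, supports and monotonicity follow. On the support of this integrand, $z$ is comparable to its value at $(\tau,y)$. Hence $B\lesssim z^{-1/2}\mathcal M(\tau)$, and the solution persists while $\mathcal M\leq1$.

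For $\tau\geq1$ and $0\leq y\leq1$, \eqref{Bint} also gives $B\gtrsim d(\tau)^{-1/2}\alpha^2\int_0^yA_0^2$. Therefore
\[
\mathcal M'(\tau)\gtrsim\frac{\alpha^4}{d(\tau)}\int_0^1A_0(y)^2\int_0^yA_0(y')^2\,dy'dy=\frac{\alpha^4}{2d(\tau)}.
\]
If $C_0$ is large, $\mathcal M$ thus reaches $1$ before $d$ does. This defines $\tau_*$.

Since $\p_\tau A\lesssim A/d$ and $\int_0^{\tau_*}d(\tau)^{-1}d\tau\leq5\log R$, we have $A\lesssim R^C$. For the derivatives we use induction on $k$. Let $D_k(\tau,y)=\sup_{\tau'\leq\tau}|\p_y^kA(\tau',y)|$. Differentiating \eqref{AB}, and using the monotonicity of $A$ and $\|A\|_{L^2_y}\leq1$, we find
\[
|\p_y^kB|\lesssim d^{-1/2}\|D_k\|_{L^2_y}+R^C,\qquad\|D_k(\tau)\|_{L^2_y}\lesssim R^C+\int_0^\tau\frac{\|D_k(\tau')\|_{L^2_y}}{d(\tau')}\,d\tau'.
\]
Gronwall's lemma bounds $\|D_k\|_{L^2_y}$ by a power of $R$. The same then holds pointwise for $\p_y^kB$ and, by the first equation, for $\p_y^kA$. Time derivatives are given by the equations.
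\end{proof}

The terms of order $h^{3/2}$ left in \eqref{pq} involve the harmonics $|k|=2,3,4$ in the first equation and $|k|=1,3,4$ in the second. By \eqref{harm}, they are removed by adding correctors of order $h^{3/2}$ to $p$ and $q$. The residual in \eqref{pq} is then $O(R^Ch^{5/2})$.

This gives a radial approximate solution $U^h$ on $[0,\tau_*/h]$, supported in $d(\tau)/h\leq|x|\leq CR/h$. Its residual in \eqref{B} is $O(R^Ch^3)$, together with its derivatives of order at most $n$. Let $w^h$ correspond to $U^h$, and put $\mathcal D=\jp D^{n+1/2}$. Note that
\[
\|\mathcal Dw\|_2\sim\|U\|_{\dot H^{-1/2}}+\|U\|_{H^n}\lesssim\|U\|_{L^{4/3}}+\|U\|_{H^n}.
\]
It follows that
\begin{equation}\label{res}
\p_tw^h+i\Lambda w^h=\cN(w^h,w^h)+\mathcal E,\qquad\|\mathcal D\mathcal E(t)\|_2\lesssim R^Ch^{3/2}.
\end{equation}
We have $\|U^h(0)\|_{H^n}\lesssim\alpha$ and $U^h(0)=-\kappa^{-2}\Delta U^h(0)+O(R^Ch^2)$. The second relation gives $\|U^h(0)\|_{\dot H^{-1/2}}\lesssim\alpha+R^Ch^{1/2}$. Since $\|U^h\|_2^2=4\pi\int(p^2+q^2)\,dr$, we conclude that
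\begin{equation}\label{ends}
\|U^h(0)\|_{\dot H^{-1/2}}+\|U^h(0)\|_{H^n}\lesssim\alpha,\qquad\|U^h(\tau_*/h)\|_2^2\geq2\pi-o(1).
\end{equation}

\subsection{Estimates for the linearized equation}

Let $P=1_{[1/2,2/3]}(|D|)$. On this range of frequencies, which contains $\kappa$, we have $0.37\leq\Lambda\leq0.39$. Outside it,
\begin{equation}\label{speed}
|\Lambda'(|\xi|)\pm c|\gtrsim\jp\xi^2\qquad\text{for }c\in\{0,1/5\}.
\end{equation}
We need the following form of the local smoothing effect.

\begin{lemma}\label{smooth}
Suppose that $Pf=0$ and that $f$ contains only angular harmonics of bounded order. Let $c\in\{0,1/5\}$, $x_0\in\R$ and $S>0$. Then
\[
\int_{\{t:\,S\leq x_0-ct\leq4S\}}\ \sup_{|x|=x_0-ct}|f(t,x)|^2\,dt\lesssim S^{-1}\|\jp D^{-1}f\|_X^2.
\]
\end{lemma}

\begin{proof}
By \eqref{sup} it suffices to treat a free wave with a single harmonic. Its modulus is that of $\int e^{-it\Lambda(\lambda)}J_k(\lambda|x|)g(\lambda)\lambda\,d\lambda$. The Bessel function can be written as $J_k(z)=z^{-1/2}\operatorname{Re}(e^{iz}j(z))$ with $|j|+z|j'|\lesssim1$. We write
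\[
j(\lambda|x|)=j(\lambda S)+\int_S^{|x|}\lambda j'(\lambda S')\,dS'
\]
and apply Minkowski's inequality. It remains to bound in $L^2_t$ the functions
\[
S^{-1/2}\int e^{-it(\Lambda(\lambda)\pm c\lambda)}\mu(\lambda)g(\lambda)\lambda^{1/2}d\lambda,
\]
with $\mu$ bounded. The phase is monotone on each side of $[1/2,2/3]$. Plancherel's theorem and \eqref{speed} give the result.
\end{proof}

Let $0<\vartheta\leq1$ with $\vartheta\gtrsim\log^{-2}R$. Let $I\subset[0,\tau_*/h]$ be an interval, let $d_0$ be the value of $d$ at its left endpoint, and assume that $|I|\leq T:=\vartheta d_0/h$. We use the spaces $X$ and $Y$ with this $T$, and move the origin of time to the left endpoint of $I$.

\begin{lemma}\label{lin}
For radial $\dot w$ and small $\alpha$,
\[
\|1_I\,\mathcal D\cN(w^h,\dot w)\|_Y\lesssim\vartheta^{1/2}\log R\,\|\mathcal D\dot w\|_X,
\]
with a constant independent of $\vartheta$.
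\end{lemma}

\begin{proof}
We have $\jp\xi^{n+1/2}|\xi|^{1/2}\leq\jp\xi^{n+1}$. By Leibniz' rule, it suffices to bound $\|Wf^\pm\|_Y$. Here $W$ is $1_I$ times a spatial derivative of a component of $U^h$, of order at most $n+1$, and $\|\jp D^{-1}f\|_X\leq1$. Both $W$ and $f$ contain only angular harmonics of bounded order.

Write $W=W_1+W_2$, where $W_1$ comes from the leading term of $p$ with all derivatives falling on $\cos\phi$. By Lemma \ref{env},
\[
W_1=1_I\,hz^{-1/2}A(\tau,y)\operatorname{Re}\big(\gamma(x/r)e^{i\phi}\big),\qquad|W_2|\lesssim r^{-1}1_{r\geq d_0/(2h)},
\]
where $\gamma$ is a polynomial. Let $g$ be as in Lemma \ref{smooth}. For $W_1$, apply that lemma with $c=1/5$ for each $y\in[0,1]$, and use $A(\tau,y)\leq A(\tau_*,y)$ and $\mathcal M(\tau_*)=1$. For $W_2$, apply it with $c=0$ for each $r$. This gives
\begin{equation}\label{Wg}
\|Wg\|_2\lesssim(h/d_0)^{1/2}\|\jp D^{-1}g\|_X=(\vartheta/T)^{1/2}\|\jp D^{-1}g\|_X.
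\end{equation}
By \eqref{easy}, $(1-P)f$ contributes $O(\vartheta^{1/2})$. So we may assume $f=Pf$. Then $\|f\|_X\lesssim1$ and $\|f\|_2\lesssim T^{1/2}$.

\emph{The term $(1-P)(Wf^\pm)$.} By duality and \eqref{Wg}, each dyadic term of its $Y$ norm is $O(\vartheta^{1/2})$. Since $\|W\|_\infty\lesssim R^Ch$, the term with index $L$ is also $O(L^{-1/2}R^ChT^{1/2})$. We use the first bound for the $O(\log R)$ values $L\leq R^{C'}h$, and the second for the rest. If $C'$ is large, the sum is $O(\vartheta^{1/2}\log R)$.

\emph{The term $P(Wf^\pm)$.} By \eqref{easy}, $W_2$ contributes $O(T\|W_2\|_\infty)=O(\vartheta)$. Next, $W_1$ is a sum of two terms $e^{\pm it\Lambda(\kappa)}V$, where $V$ has supremum and total variation $O(R^Ch)$ as a function of $t\in\R$ with values in $L^\infty_x$. Split $V=V'+V''$ by a smooth cutoff, so that $V'$ has time frequencies at most $1/100$. Then $V'$ is $O(R^Ch)$ in $L^\infty$, and $V''$ is $O(R^Ch)$ in $L^1_tL^\infty_x\cap L^\infty$. So $V''$ contributes $O(R^ChT^{1/2})$.

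A signed sum of three numbers in $[0.37,0.39]$ has modulus at least $0.35$. Hence, in the term with $V'$, either $f$ or the output has modulation at least $1/10$. This term therefore also contributes $O(R^ChT^{1/2})$. Finally $R^ChT^{1/2}\leq\vartheta^{1/2}$ for small $\alpha$.
\end{proof}

\subsection{End of the proof}

We look for a radial solution $w=w^h+\dot w$ with $\dot w(0)=0$. Take $\vartheta=c\log^{-2}R$ with $c$ small. Cut $[0,\tau_*/h]$ into successive intervals $I$ of the maximal length allowed above. On each of them except the last, $d$ is multiplied by $1-\vartheta/5$. So there are $O(\log^3R)$ intervals.

On each interval, with $\dot w_0$ the value inherited from the previous one, we solve
\[
\dot w=\mathcal S\dot w_0+\cI\big(2\cdot1_I\cN(w^h,\dot w)+\cN(\dot w,\dot w)-1_I\mathcal E\big)
\]
among radial functions, with the norm $\|\mathcal D\dot w\|_X$. By Lemmas \ref{linear} and \ref{lin}, the linear term has norm at most $1/4$. The norms $X$ and $X_*$ agree on radial functions, so by \eqref{b1} the bilinear term has norm $O(|\log h|^{3/2})$. By \eqref{easy} and \eqref{res}, the source has norm $O(R^Ch^{1/2})$. The contraction principle gives a solution with
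\[
\sup_{t\in I}\|\mathcal D\dot w(t)\|_2\leq C\big(\|\mathcal D\dot w_0\|_2+R^Ch^{1/2}\big),
\]
provided that the right side is at most $h^{1/4}$. By \eqref{par}, $e^{O(\log^3R)}R^Ch^{1/2}\leq h^{1/4}$ for small $\alpha$. So the construction can be carried out on all the intervals.

By \eqref{ends}, the solution of \eqref{B} with $\epsilon=1$ and datum $U^h(0)$ lies in $C([0,\tau_*/h];H^n)$ and has $L^2$ norm at least $1$ at time $\tau_*/h$.

We now return to the original variables and put $U_0(x)=\epsilon^{-1}U^h(0,x/\delta)$. By \eqref{ends},
\[
\|U_0\|_{H^s}\lesssim\delta^{-s-1}\alpha,\qquad M(U_0)\lesssim\delta^{-1/2}\alpha.
\]
Choose $\alpha=c\delta^{s+1}$ with $c$ small, so that $\|U_0\|_{H^s}+M(U_0)\leq1$. At the time $t_\epsilon=\delta\tau_*/h$ we have $\|U(t_\epsilon)\|_2\geq\delta^{-1}$, and
\[
t_\epsilon\leq5R/h\leq\exp(C\alpha^{-16})=\exp\big(C_s\,\epsilon^{-8(s+1)}\big).
\]
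Theorem \ref{sharp} is proved.\qed

\begin{thebibliography}{99}
\bibitem{AL} B. Alvarez-Samaniego, D. Lannes, \emph{Large time existence for 3D water-waves and asymptotics}, Invent. Math. 171 (2008), 485--541.
\bibitem{BCS} J. L. Bona, M. Chen, J.-C. Saut, \emph{Boussinesq equations and other systems for small-amplitude long waves in nonlinear dispersive media I}, J. Nonlinear Sci. 12 (2002), 283--318.
\bibitem{BCL} J. L. Bona, T. Colin, D. Lannes, \emph{Long wave approximations for water waves}, Arch. Ration. Mech. Anal. 178 (2005), 373--410.
\bibitem{Bo} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I, II}, Geom. Funct. Anal. 3 (1993), 107--156, 209--262.
\bibitem{Bu} C. Burtea, \emph{New long time existence results for a class of Boussinesq-type systems}, J. Math. Pures Appl. 106 (2016), 203--236.
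\bibitem{Cr} A. D. D. Craik, \emph{Wave interactions and fluid flows}, Cambridge University Press, 1985.
\bibitem{GLNW} Z. Guo, S. Lee, K. Nakanishi, C. Wang, \emph{Generalized Strichartz estimates and scattering for 3D Zakharov system}, Comm. Math. Phys. 331 (2014), 239--259.
\bibitem{HHK} M. Hadac, S. Herr, H. Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 917--941.
\bibitem{JMR} J.-L. Joly, G. M\'etivier, J. Rauch, \emph{Resonant one dimensional nonlinear geometric optics}, J. Funct. Anal. 114 (1993), 106--231.
\bibitem{KSS} M. Keel, H. Smith, C. Sogge, \emph{Almost global existence for some semilinear wave equations}, J. Anal. Math. 87 (2002), 265--279.
\bibitem{LPS} F. Linares, D. Pilod, J.-C. Saut, \emph{Well-posedness of strongly dispersive two-dimensional surface wave Boussinesq systems}, SIAM J. Math. Anal. 44 (2012), 4195--4221.
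\bibitem{MSZ} M. Ming, J.-C. Saut, P. Zhang, \emph{Long-time existence of solutions to Boussinesq systems}, SIAM J. Math. Anal. 44 (2012), 4078--4100.
\bibitem{Mu} J. Murphy, \emph{Random data final-state problem for the mass-subcritical NLS in $L^2$}, Proc. Amer. Math. Soc. 147 (2019), 339--350.
\bibitem{PSST} D. Pilod, S. Selberg, N. Skoglund Taki, A. Tesfahun, \emph{Improved existence time for the Whitham equation and a Whitham--Boussinesq system}, arXiv:2508.08809.
\bibitem{SWX} J.-C. Saut, C. Wang, L. Xu, \emph{The Cauchy problem on large time for surface-waves-type Boussinesq systems II}, SIAM J. Math. Anal. 49 (2017), 2321--2386.
\bibitem{SX} J.-C. Saut, L. Xu, \emph{The Cauchy problem on large time for surface waves Boussinesq systems}, J. Math. Pures Appl. 97 (2012), 635--662.
\bibitem{SX1} J.-C. Saut, L. Xu, \emph{Long time existence for a strongly dispersive Boussinesq system}, arXiv:1909.08298.
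\bibitem{SX2} J.-C. Saut, L. Xu, \emph{Long time existence for a two-dimensional strongly dispersive Boussinesq system}, Comm. Partial Differential Equations 46 (2021), 2057--2087.
\bibitem{ST} S. Selberg, A. Tesfahun, \emph{Improved existence time for a capillary-gravity Boussinesq system}, arXiv:2609.39891.
\bibitem{St} J. Sterbenz, \emph{Angular regularity and Strichartz estimates for the wave equation}, Int. Math. Res. Not. (2005), 187--231.
\bibitem{Ta} T. Tao, \emph{Multilinear weighted convolution of $L^2$ functions, and applications to nonlinear dispersive equations}, Amer. J. Math. 123 (2001), 839--908.
\bibitem{ZLF} V. E. Zakharov, V. S. L'vov, G. Falkovich, \emph{Kolmogorov spectra of turbulence I}, Springer, 1992.
\bibitem{Imp} \emph{Improved existence time for nonlinear dispersive equations and systems}, preprint (2026), arXiv:2612.28779.
\end{thebibliography}
\end{document}
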